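\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{corol}[defi]{Corollary}
\newtheorem{examp}[defi]{Example}
\newenvironment{prf}{\noindent\textbf{Proof:}\;}{\hfill$\square$\par\medskip}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\mvd}{\mu vd}
\DeclareMathOperator{\nM}{nM}

\begin{document}

\title{A short proof of the degree bound\\ for lean conjunctive normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

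\begin{abstract}
  A clause-set (a boolean conjunctive normal form) is \emph{lean} if it has no
  non-trivial autarky; all minimally unsatisfiable clause-sets are lean. Kullmann
  and Zhao proved that a lean clause-set of \emph{surplus} $k$ has a variable which
  occurs at most $\nM(k) \le k+1+\log_2(k)$ times, and at most $k$ times in each
  sign. Here $\nM(k)$ is the $k$-th natural number not of the form $2^j-1$.

  We give a short and self-contained proof of this theorem. The bound on a degree
  $d$ is rewritten as $2^{d-k} \le d$, and is then obtained by a single induction,
  modelled on the Halmos--Vaughan proof of Hall's theorem: split along a tight set
  of variables if there is one, and otherwise make a most frequent literal true.
  The proof needs no saturation, no minimally unsatisfiable subsets, no matching
  theory, and no analysis of a recursion for $\nM$.

  The induction can be carried out in polynomial time, and finds a non-trivial
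  autarky whenever the bound is violated. This proves a conjecture of Kullmann and
  Zhao.
\end{abstract}

\begin{keyword}
  conjunctive normal form \sep lean clause-set \sep autarky \sep deficiency \sep
  surplus \sep minimum variable degree \sep non-Mersenne number \sep Hall's theorem
\end{keyword}

\maketitle

\section{Introduction}
\label{sec:intro}

An unsatisfiable conjunctive normal form without redundant clauses has more clauses
than variables (``Tarsi's Lemma'', \cite{AL86}). If it has only a few more, then some
variable occurs only a few times. Such variables are the starting point for the known
structure theorems on these formulas (\cite{DDK98,KB00}). The general form of this
principle is a theorem of Kullmann and Zhao (\cite{KZ11,KZ14}), and our aim is to show
that it has an elementary proof of about one page.

Subsection \ref{sec:introbound} states the theorem, Subsection \ref{sec:introidea}
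compares the two proofs, and Subsection \ref{sec:introrel} names the sources of the
ideas we use.

\subsection{Surplus and the minimum variable-degree}
\label{sec:introbound}

An \emph{autarky} for a clause-set $F$ is a partial assignment which satisfies all
clauses containing an assigned variable (\cite{MS85}). If no autarky assigns a
variable of $F$, then $F$ is \emph{lean} (see \cite{Ku03,KBK21}). The
\emph{deficiency} $\delta(F)$ is the number of clauses minus the number of variables.
The \emph{surplus} $\sigma(F) \le \delta(F)$ is the largest $k$ such that every
non-empty set $V$ of variables of $F$ meets at least $\abs{V}+k$ clauses. Let
$\mvd(F)$ be the smallest number of occurrences of a variable of $F$, and let
$\nM(1), \nM(2), \ldots$ be the sequence $2,4,5,6,8,9,\ldots$ of natural numbers
different from all $2^j-1$.

The theorem (\cite[Theorem 9.10, Corollary 9.11]{KZ14}) says that for lean $F$ with
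at least one variable we have $\sigma(F) \ge 1$ and
\begin{displaymath}
  \sigma(F)+1 \le \mvd(F) \le \nM(\sigma(F)) \le \sigma(F)+1+\log_2(\sigma(F)).
\end{displaymath}
Moreover, some variable has at most $\nM(\sigma(F))$ occurrences and at the same time
at most $\sigma(F)$ in each sign. Repeated clauses are allowed. We prove all of this in
Theorem \ref{thm:main}.

\subsection{The idea of the proof}
\label{sec:introidea}

The proof in \cite{KZ14} has three stages.
\begin{enumerate}
\item The bound is shown for minimally unsatisfiable clause-sets, by induction.
  Setting a variable can destroy minimality, so each step begins with a
  \emph{saturation}, which adds literals to clauses as long as unsatisfiability
  persists (\cite[Sections 3, 8]{KZ14}).
\item The induction produces a max-min recursion, which is solved by a study of its
  optimal index and its jumps (\cite[Section 7]{KZ14}).
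\item The bound is transferred to lean clause-sets, via matching-satisfiability and
  variable-minimal unsatisfiability (\cite[Sections 4, 9]{KZ14}).
\end{enumerate}

We replace minimal unsatisfiability by a counting condition: \emph{for every proper
subset $W$ of the variables, at most $\abs{W}$ clauses have all their variables in
$W$}. A restriction attaining the surplus fulfils this condition, so no transfer is
needed. The condition also supports an induction. If it holds with equality for some
non-empty $W$, then the problem splits in two. If it does not, then it survives
setting any variable, so no saturation is needed. In the second case we make a most
frequent literal true, and carry along the inequality $2^{d-k} \le d$ between a degree
$d$ and the deficiency $k$. This inequality says exactly that $d \le \nM(k)$, so no
recursion has to be solved.

\subsection{Related work}
\label{sec:introrel}

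For minimally unsatisfiable $F$, the bound $\delta(F)$ on both literal-degrees of some
variable is due to Kullmann (\cite[Lemma C.2]{Ku00}). The full theorem first appeared
in \cite{KZ11}. That proof has the same three stages as the one in \cite{KZ14}, and we
know of no other.

Three ingredients of our proof come from \cite{KZ14}: the restriction to a set
attaining the surplus, the counting condition (which characterises the class
$\mathcal{SED}$ there, see \cite[Lemma 9.3]{KZ14}), and the bookkeeping for deficiency
and degrees when a literal is made true. The distinction between a tight set and
slack everywhere is the one by which Halmos and Vaughan (\cite{HV50}) prove Hall's
theorem. Szeider (\cite{Sz04}) used surplus to control the deficiency after setting a
variable; see also \cite{Ku11}, and \cite{CGJRSY14} for a reduction rule built on sets
of small surplus. The new step is to run the induction on the counting condition
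itself, with $2^{d-k} \le d$ as its conclusion. None of the results just cited is used
in our proofs.

By the theorem, a clause-set violating the bound has a non-trivial autarky. In
\cite[Theorem 10.3]{KZ14} the clauses satisfied by such an autarky are identified in
polynomial time. That the autarky itself can be found in polynomial time was
conjectured in \cite{KZ11} and \cite[Conjecture 10.4]{KZ14}, and is listed as open in
\cite{Ku16}.

\subsection{Overview on results}
\label{sec:overview}

Section \ref{sec:prelim} fixes the notation. Lemma \ref{lem:nm} in Section
\ref{sec:nm} gives the one-line description of $\nM$. Section \ref{sec:bound} contains
the induction (Lemma \ref{lem:main}) and the degree bound (Theorem \ref{thm:main}).
These three statements are the whole proof. We add a direct construction showing
sharpness (Theorem \ref{thm:sharp}), and in Section \ref{sec:algo} we prove the
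conjecture (Theorem \ref{thm:algo}). Section \ref{sec:concl} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

The notation is that of \cite{KZ14}, with $\NN = \set{1,2,\ldots}$.

\subsection{Clause-sets and degrees}

A \textbf{literal} $x$ is a variable $v$ or its complement $\ol{v}$, and
$\var(x) := v$. A \textbf{clause} is a finite set of literals without a complementary
pair. A \textbf{multi-clause-set} $F$ is a finite list of clauses, in which order is
ignored and repetitions are counted; no operation below merges equal clauses. A
\textbf{clause-set} has no repetitions. We write $\var(F)$ for the set of variables
occurring in $F$, $n(F)$ for their number, $c(F)$ for the number of clauses, and
$\delta(F) := c(F)-n(F)$. We say that $F$ is \textbf{over} $V$ if
$\var(F) \subseteq V$, and a literal $x$ is over $V$ if $\var(x) \in V$.

The \textbf{literal-degree} $\ld_F(x)$ is the number of clauses containing $x$. The
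\textbf{variable-degree} is $\vd_F(v) := \ld_F(v)+\ld_F(\ol{v})$, and for $n(F)>0$ its
minimum over $\var(F)$ is $\mvd(F)$. We obtain $\langle x \to 1 \rangle * F$ by
deleting the clauses containing $x$, and deleting $\ol{x}$ from the others. If
$\langle x \to 1 \rangle * F$ is satisfiable, then so is $F$.

\subsection{Restrictions, surplus and autarkies}

Let $V$ be a finite set of variables. By $F^V$ we denote the clauses of $F$ which have
\emph{all} their variables in $V$. The \textbf{restriction} $F[V]$ consists of the
clauses having \emph{some} variable in $V$, each cut down to its literals over $V$.
A literal over $V$ has the same degree in $F[V]$ as in $F$. For $U \subseteq V$ we have
$F[V][U] = F[U]$. And if $F$ is over $V$, then
\begin{equation}
  \label{eq:count}
  c(F^W) + c(F[V \sm W]) = c(F) \qquad \text{for all } W \subseteq V.
\end{equation}
For $n(F)>0$ the \textbf{surplus} is
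\begin{displaymath}
  \sigma(F) := \min_{\es \ne V \subseteq \var(F)} \big( c(F[V]) - \abs{V} \big).
\end{displaymath}

A partial assignment with domain $V$ is an \textbf{autarky} for $F$ if it satisfies
$F[V]$. It is \textbf{non-trivial} if $V$ meets $\var(F)$, and $F$ is \textbf{lean} if
it has no non-trivial autarky.

\section{Non-Mersenne numbers}
\label{sec:nm}

The Mersenne numbers are the $2^j-1$ for $j \in \NN$. For $k \in \NN$ let $\nM(k)$ be
the $k$-th natural number which is not a Mersenne number. Since $1$ is a Mersenne
number and no even number is, we have $k+1 \le \nM(k) \le 2k$. The following
description, equivalent to \cite[Corollary 7.21]{KZ14}, is all we need:

\begin{lem}\label{lem:nm}
  For $d,k \in \NN$ we have $d \le \nM(k)$ if and only if $2^{d-k} \le d$. In
  particular $\nM(k) \le k+1+\log_2(k)$.
\end{lem}
\begin{prf}
Exactly $\lfloor \log_2 d \rfloor$ of the numbers $1,\ldots,d-1$ are Mersenne numbers.
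Now $d \le \nM(k)$ means that at most $k-1$ of them are not, that is,
$d-k \le \lfloor \log_2 d \rfloor$, or $2^{d-k} \le d$. For $d = \nM(k) \le 2k$ this
gives $d \le k+\log_2(2k)$.
\end{prf}

In \cite[Definition 7.1]{KZ14} the function $\nM$ is introduced by a recursion, and
only later identified with the above enumeration. To compare the statements, and for
no other purpose, we check that the two definitions agree:

\begin{lem}\label{lem:rec}
  We have $\nM(1)=2$, and for $k \ge 2$
  \begin{displaymath}
    \nM(k) = \max_{2 \le i \le k} \min \big( 2i,\ \nM(k-i+1)+i \big).
  \end{displaymath}
\end{lem}
\begin{prf}
For $2 \le i \le k$ and $d > i$, Lemma \ref{lem:nm} shows that $d \le \nM(k-i+1)+i$ is
equivalent to $2^{d-k} \le 2(d-i)$. If $d$ is the $i$-th term of the maximum, then
$i < d \le 2i$ and $2^{d-k} \le 2(d-i) \le d$, so $d \le \nM(k)$. Conversely, let
$d := \nM(k)$ and $i := \lceil d/2 \rceil$; then $2 \le i \le k$, since
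$4 \le d \le 2k$. The number $2^{d-k}$ is even and at most $d$, hence at most
$2 \lfloor d/2 \rfloor = 2(d-i)$. So the $i$-th term is at least $d$.
\end{prf}

\section{The upper bound for lean clause-sets}
\label{sec:bound}

The induction is carried out in Subsection \ref{sec:induction} and applied to lean
clause-sets in Subsection \ref{sec:lean}. Sharpness follows in Subsection
\ref{sec:sharp}.

\subsection{Sparse clause-sets}
\label{sec:induction}

We first name the hypothesis and the conclusion of the induction.

\begin{defi}\label{def:sparse}
  Let $F$ be a multi-clause-set over a finite set $V \ne \es$.
  \begin{enumerate}
  \item $F$ is \textbf{sparse over $V$} if $c(F^W) \le \abs{W}$ for all
    $W \subsetneq V$. A set $\es \ne W \subsetneq V$ with $c(F^W) = \abs{W}$ is called
    \textbf{tight}.
  \item For $k \in \ZZ$, a variable $v$ of degree $d := \vd_F(v)$ is
    \textbf{$k$-rare} in $F$ if
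    \begin{displaymath}
      2^{d-k} \le d \qquad \text{and} \qquad \ld_F(v),\ \ld_F(\ol{v}) \le k.
    \end{displaymath}
  \end{enumerate}
\end{defi}

Variables of $V$ need not occur in $F$. A $k$-rare variable does occur, by the first
inequality, and so by the second one \emph{$k$-rare variables exist only for
$k \ge 1$}. The central lemma is as follows.

\begin{lem}\label{lem:main}
  Let $F$ be sparse over $V$, and let $k := c(F)-\abs{V}$. Then $F$ is satisfiable or
  has a $k$-rare variable.
\end{lem}
\begin{prf}
We use induction on $\abs{V}$. If $V = \set{v}$, then by $c(F^{\es})=0$ all $d=k+1$
clauses are $\set{v}$ or $\set{\ol{v}}$. If at most one sign occurs, then $F$ is
satisfiable. Otherwise both literal-degrees are at most $d-1=k$, and
$2^{d-k} = 2 \le d$. Now assume $\abs{V} \ge 2$.

\medskip\noindent
\textbf{Case 1: There is a tight set $W$.} Then $F^W$ is sparse over $W$ and has
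$\abs{W}$ clauses. As there are no $0$-rare variables, the induction hypothesis yields
an assignment $\vp$ on $W$ satisfying $F^W$. Let $U := V \sm W$ and $G := F[U]$. By
\eqref{eq:count} we have $c(G) = \abs{U}+k$. And $G$ is sparse over $U$, since for
$X \subsetneq U$
\begin{displaymath}
  c(G^X) = c(F^{W \cup X}) - c(F^W) \le \abs{W \cup X} - \abs{W} = \abs{X}.
\end{displaymath}
Apply the induction hypothesis to $G$. An assignment on $U$ satisfying $G$, together
with $\vp$, satisfies $F$. A $k$-rare variable of $G$ is $k$-rare in $F$, because
restriction preserves degrees.

\medskip\noindent
\textbf{Case 2: There is no tight set.} Choose a literal $x$ over $V$ whose degree
$b := \ld_F(x)$ is maximal. Let $u := \var(x)$, $U := V \sm \set{u}$ and
$G := \langle x \to 1 \rangle * F$. For $X \subsetneq U$ the set
$X \cup \set{u} \subsetneq V$ is not tight, and so
\begin{displaymath}
  c(G^X) \le c(F^{X \cup \set{u}}) \le \abs{X}.
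\end{displaymath}
Thus $G$ is sparse over $U$, with $k' := c(G)-\abs{U} = k-b+1$. If $G$ is satisfiable,
then so is $F$. Otherwise $G$ has a $k'$-rare variable $v$ by the induction
hypothesis, and we show that $v$ is $k$-rare in $F$.

From $k' \ge 1$ we get $b \le k$, so all literal-degrees of $F$ are at most $k$. Let
$d := \vd_F(v)$ and $d' := \vd_G(v)$. Only $b$ clauses were deleted, and $b$ is
maximal, whence $d-b \le d' \le d \le 2b$.
\begin{itemize}
\item If $d' > d-b$, then $d-k \le d'-k'$, and $2^{d-k} \le 2^{d'-k'} \le d' \le d$.
\item If $d' = d-b$, then $d-k = d'-k'+1$, and $2^{d-k} \le 2d' = 2d-2b \le d$.
\end{itemize}
In both cases $v$ is $k$-rare in $F$.
\end{prf}

The following example shows why tight sets are treated first.

\begin{examp}
  The clause-set $F = \set{\set{\ol{u}}, \set{u,v}, \set{u,\ol{v}}}$ is sparse over
  $\set{u,v}$, with $k=1$. Making the most frequent literal $u$ true would create the
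  empty clause, and so destroy sparseness. But $\set{u}$ is tight, and Case 1 leads to
  $F[\set{v}] = \set{\set{v},\set{\ol{v}}}$ and to the $1$-rare variable $v$.
\end{examp}

\subsection{The degree bound}
\label{sec:lean}

We now obtain the theorem of Kullmann and Zhao.

\begin{thm}[\cite{KZ11,KZ14}]\label{thm:main}
  Let $F$ be a lean multi-clause-set with $n(F)>0$, and let $k := \sigma(F)$. Then
  $k \ge 1$, and there is $v \in \var(F)$ with $\vd_F(v) \le \nM(k)$ and
  $\ld_F(v), \ld_F(\ol{v}) \le k$. Consequently
  \begin{displaymath}
    k+1 \le \mvd(F) \le \nM(k) \le k+1+\log_2(k).
  \end{displaymath}
\end{thm}
\begin{prf}
Choose $\es \ne V \subseteq \var(F)$ with $c(F[V]) = \abs{V}+k$, and let $G := F[V]$.
For $W \subsetneq V$, by \eqref{eq:count} and the definition of the surplus,
\begin{equation}
  \label{eq:sparse}
  c(G^W) = c(F[V]) - c(F[V \sm W]) \le (\abs{V}+k) - (\abs{V \sm W}+k) = \abs{W}.
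\end{equation}
So $G$ is sparse over $V$. Since $F$ is lean, $G$ is unsatisfiable. By Lemma
\ref{lem:main} it has a $k$-rare variable $v$, which is also $k$-rare in $F$. Thus
$k \ge 1$, and Lemma \ref{lem:nm} gives the upper bounds. The bound $k+1 \le \mvd(F)$
is the definition of the surplus, applied to single variables.
\end{prf}

A minimally unsatisfiable clause-set is lean: a non-trivial autarky leaves a proper,
hence satisfiable, subset of the clauses untouched, and so it would extend to a
satisfying assignment. With $\sigma(F) \le \delta(F)$ we therefore get Tarsi's Lemma,
and also \cite[Theorem 8.6, Corollary 8.7]{KZ14}, as special cases:

\begin{corol}
  A minimally unsatisfiable clause-set $F$ with $n(F)>0$ has $\delta(F) \ge 1$, and has
  a variable $v$ with $\vd_F(v) \le \nM(\delta(F))$ and
  $\ld_F(v), \ld_F(\ol{v}) \le \delta(F)$.
\end{corol}

\subsection{Sharpness of the bound}
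\label{sec:sharp}

An unsatisfiable clause-set is \textbf{variable-minimally unsatisfiable} if, for each
of its variables, the clauses without that variable are satisfiable. In
\cite[Theorem 9.15]{KZ14} extremal examples of this kind are built by iterated
extension. By Lemma \ref{lem:nm} one extension suffices:

\begin{thm}[\cite{KZ14}]\label{thm:sharp}
  For every $k \in \NN$ there is a lean and variable-minimally unsatisfiable
  clause-set $F$ with $\sigma(F) = \delta(F) = k$ and $\mvd(F) = \nM(k)$.
\end{thm}
\begin{prf}
Let $d := \nM(k)$ and $m := d-k \ge 1$. Lemma \ref{lem:nm}, applied to $d$ and to
$d+1$, gives $2^m \le d < 2^{m+1}$. So we can choose $d$ different clauses, each
containing all the variables $v_1,\ldots,v_m,y$, and among them all $2^m$ such clauses
with the positive literal $y$. Let $F$ consist of these clauses and $\set{\ol{y}}$.

Then $F$ is unsatisfiable, $\delta(F) = d-m = k$, and $\mvd(F) = d$. A non-empty set of
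variables meets $d$ clauses if it avoids $y$, and $d+1$ clauses otherwise, whence
$\sigma(F) = k$. The only clause which can miss a variable is $\set{\ol{y}}$, so $F$ is
variable-minimally unsatisfiable. For the same reason a non-trivial autarky, extended
by $y \mapsto 0$ if it does not assign $y$, would satisfy $F$. So $F$ is lean.
\end{prf}

\section{Algorithmic implications}
\label{sec:algo}

The proof of Lemma \ref{lem:main} constructs a satisfying assignment or a rare
variable. To make it efficient we need to find tight sets. For this we use the
classical fact that a minimum vertex cover of a bipartite graph can be computed in
polynomial time (see \cite[Chapter 1]{LP86}). Multi-clause-sets are given as lists.

\subsection{Finding sets of small surplus}

The following is well known (compare \cite{Sz04,Ku11}), and we include the short proof.

\begin{lem}\label{lem:min}
  Given a multi-clause-set $F$ and a finite set $Y \ne \es$ of variables, a set
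  $\es \ne U \subseteq Y$ minimising $c(F[U])-\abs{U}$ can be computed in polynomial
  time.
\end{lem}
\begin{prf}
For each $u \in Y$ we minimise over the sets $U = X \cup \set{u}$ with
$X \subseteq A := Y \sm \set{u}$, and then take the best $u$. Consider the bipartite
incidence graph between $A$ and the clauses not containing the variable $u$, and let
$\Gamma(X)$ be the set of neighbours of $X$. Then
\begin{displaymath}
  c(F[U])-\abs{U} = \vd_F(u)-1+\abs{\Gamma(X)}-\abs{X}.
\end{displaymath}
The set $(A \sm X) \cup \Gamma(X)$ is a vertex cover of size
$\abs{A}+\abs{\Gamma(X)}-\abs{X}$, and every vertex cover $K$ contains the one given by
$X = A \sm K$. So a minimum vertex cover yields an optimal $X$.
\end{prf}

\subsection{Finding the autarky}

We can now prove \cite[Conjecture 10.4]{KZ14}.

\begin{thm}\label{thm:algo}
  There is a polynomial-time algorithm which, for a multi-clause-set $F$ with
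  $n(F)>0$, returns a non-trivial autarky or a $\sigma(F)$-rare variable. In
  particular it returns a non-trivial autarky if $\sigma(F) \ge 1$ and
  $\mvd(F) > \nM(\sigma(F))$.
\end{thm}
\begin{prf}
By Lemma \ref{lem:min} we find a set $V$ attaining the surplus. The computation
\eqref{eq:sparse} does not use leanness, so $F[V]$ is sparse over $V$. We run the proof
of Lemma \ref{lem:main} on it as a recursive procedure. The result is an assignment on
$V$ satisfying $F[V]$, which is a non-trivial autarky for $F$, or a $\sigma(F)$-rare
variable. By Lemma \ref{lem:nm} the latter has degree at most $\nM(\sigma(F))$.

It remains to bound the running time. Consider a call for $H$, sparse over $Z$, with
$\abs{Z} \ge 2$ and $k := c(H)-\abs{Z}$. By \eqref{eq:count} all
$\es \ne U \subsetneq Z$ fulfil $c(H[U])-\abs{U} \ge k$, with equality iff $Z \sm U$
is tight. So Lemma \ref{lem:min}, applied with $Y = Z \sm \set{w}$ for each $w \in Z$,
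finds a tight set if there is one. The call then makes either two calls, on the two
non-empty parts of a partition of $Z$, or one call with one variable less. Hence there
are at most $2\abs{V}-1$ calls altogether, none on an input larger than $F$.
\end{prf}

\begin{examp}
  Write variables as natural numbers and complements with a minus sign. In
  \cite[Subsection 10.2]{KZ14} the clause-set
  \begin{displaymath}
    \set{\set{1,2},\ \set{-1,2,-3},\ \set{-2,3},\ \set{1,-2,-3}}
  \end{displaymath}
  illustrates the critical case of the conjecture. It has surplus $1$, minimum
  variable-degree $3 > \nM(1)$, and no tight set. Making literal $1$ true leaves
  $\set{\set{2,-3},\set{-2,3}}$, again without a tight set. Making $2$ true leaves
  $\set{\set{3}}$, and making $3$ true completes the autarky.
\end{examp}

Iteration gives the reduction of \cite[Theorem 10.3]{KZ14}, now with its witness:

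\begin{corol}
  For a multi-clause-set $F$ we can compute in polynomial time an autarky $\vp$ such
  that the clauses $F'$ untouched by $\vp$ fulfil $n(F')=0$, or else
  $\sigma(F') \ge 1$ and $\mvd(F') \le \nM(\sigma(F'))$.
\end{corol}
\begin{prf}
As long as variables remain and Theorem \ref{thm:algo} returns an autarky, delete the
clauses it satisfies. Each round removes all occurrences of the variables it assigns.
So there are at most $n(F)$ rounds, and the autarkies have disjoint domains. Their
union $\vp$ satisfies every deleted clause and touches no other. If variables remain
at the end, then one of them is $\sigma(F')$-rare.
\end{prf}

\section{Conclusion and open problems}
\label{sec:concl}

One induction on sparse clause-sets yields the degree bound for lean clause-sets, its
special case for minimal unsatisfiability, Tarsi's Lemma, and the missing autarky.
Three problems from \cite{KZ14} lie beyond what we have shown.
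\begin{enumerate}
\item For minimally unsatisfiable clause-sets the bound can be lowered by one at
  infinitely many deficiencies (\cite[Section 14]{KZ14}), and the exact values are
  unknown in general. The examples of Theorem \ref{thm:sharp} are sparse, so
  sparseness alone cannot give such improvements.
\item When our algorithm returns a rare variable, it says nothing about
  satisfiability. So it does not answer whether satisfiability of sparse clause-sets
  is decidable in polynomial time (\cite[Question 9.8]{KZ14}).
\item For non-boolean variables the original proof breaks down at saturation
  (\cite[Subsection 15.3]{KZ14}). Since our proof avoids that step, it is a natural
  starting point for finding the sharp bound there.
\end{enumerate}

\end{document}
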